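\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,float}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Near-Optimal Convergence Rates for\\ Independent Learning in Markov Games}
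\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radically uncoupled self-play in general-sum Markov games, with regret measured against all history-dependent deviations. For horizon $H$, Yorulmaz, Ayd{\i}n and Ba\c{s}ar proved convergence to coarse correlated equilibria at rate $T^{-3/(3H+1)}$. We show that the exponent need not depend on the horizon. With $m$ players, $A$ actions each and full feedback, an explicit deterministic algorithm has regret $(mH\log(AT))^{O(H)}\sqrt T$ for any number of states. A variant with private randomness and a fixed, non-explicit schedule has expected regret polylogarithmic in $T$. It therefore attains the optimal rate $1/T$, up to logarithmic factors, for every $H$. With partial feedback, $\widetilde O(\eps^{-4})$ episodes suffice for each fixed $H$, with no reachability assumption. For a fixed discount factor, we reduce the number of episodes from $(1/\eps)^{O(\log(1/\eps))}$ to a polynomial in $1/\eps$ when $m$ and $A$ are fixed, and to $(1/\eps)^{O(\log\log(A/\eps))}$ when only $m$ is.
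\end{abstract}

\section{Introduction}

Multi-agent reinforcement learning concerns agents who adapt to each other in a common environment, usually modeled as a Markov game \cite{Shapley}. Its most decentralized form is \emph{radically uncoupled} learning. Each player sees only her own feedback, and the players neither exchange messages nor share random bits. If every player has small regret, the empirical distribution of play is an approximate coarse correlated equilibrium (CCE).

In normal-form games, uncoupled learners can keep their regret bounded \cite{LFO,ALM,SP}, which gives the rate $O(1/T)$. Markov games are harder, because a deviating player can learn from the history which policies her opponents are using. Foster, Golowich and Kakade \cite{FGK} used this to rule out no-regret algorithms that are polynomial in all parameters, including the horizon $H$, unless $\mathsf{PPAD}=\mathsf{P}$.

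Yorulmaz, Ayd{\i}n and Ba\c{s}ar \cite{YAB} gave what is, to our knowledge, the best positive result for arbitrary Markov games and deviations. They let later layers learn faster than earlier ones. Their Theorem~1 reaches an $\eps$-CCE after $(\mathrm{poly}(m,H,\log A)/\eps)^{H+1/3}$ episodes, since each layer pays a factor $1/\eps$ for its separation from the previous one. The hardness results force the horizon to appear somewhere in the bound, but they do not place it in the exponent of $1/\eps$. This leaves the following question.
\begin{quote}\centering\emph{Must the convergence rate of radically uncoupled learning\\ deteriorate with the horizon?}\end{quote}

\noindent
We show that it need not. Our main tool is a no-regret learner whose iterates have only polylogarithmic quadratic variation, summed over all time scales. The players run it backward through the layers and store the iterates. They then replay the stored policies in a fixed low-discrepancy order. Because the variation is small, a deviator learns little from each layer, and a short deterministic schedule is as good as fresh shared randomness. Our contributions are as follows.

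\begin{enumerate}
\item In Section~\ref{sec:full}, we give an explicit deterministic algorithm with regret $(mH\log(AT))^{O(H)}\sqrt T$ under full feedback (Theorem~\ref{thm:sqrt}). The regret in \cite{YAB} grows as $T^{(3H-2)/(3H+1)}$, so the exponent improves for every $H\ge2$. Neither bound depends on the number of states.
\item In Section~\ref{sec:opt}, we obtain expected regret $S^2A^{m/2}(m\log(SAT))^{O(H)}$ in games with $S$ states (Theorem~\ref{thm:log}). The resulting rate $\widetilde O(1/T)$ is optimal up to logarithmic factors.
\item In Section~\ref{sec:partial}, we treat partial feedback (Theorem~\ref{thm:bandit}). We replace the dependence $\eps^{-(H+10/3)}$ in Theorem~2 of \cite{YAB} by $\eps^{-4}$, and we remove its reachability assumption.
\item In Section~\ref{sec:disc}, we pass to discounted games (Theorem~\ref{thm:disc}). Every fixed discounted game admits a polynomial convergence rate. For a fixed number of players and inverse-polynomial accuracy, the cost of computing a sparse CCE in a game of size $N$ falls from $N^{O(\log N)}$ to $N^{O(\log\log N)}$.
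\end{enumerate}

\noindent
Appendix~\ref{app:related} discusses related work and credits the ideas that we borrow.

\section{Preliminaries and Notations}

\subsection{Notations}

We write $[q]=\{1,\dots,q\}$ and $\Z_M=\{0,\dots,M-1\}$. Logarithms are natural unless a base is shown. The letter $C$ denotes an absolute constant, which may change from line to line. Square roots of vectors are taken coordinatewise. Accuracy and confidence parameters $\eps,\delta$ lie in $(0,1/2]$.

\subsection{Finite-horizon Markov games}

There are $m\ge2$ players and $H\ge2$ layers. The state sets $S_1,\dots,S_H$ contain $S$ states in total. Play starts at $s_1$ and ends in a single terminal state. Player $i$ has costs $\ell^i_h(s,\ba)\in[0,1]$, and the transition kernels are $P_h(s'\mid s,\ba)$. We assume that each player has exactly $A\ge2$ actions. A player with fewer can duplicate one privately, which only enlarges the set of deviations.

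In each episode, every player chooses a Markov policy, and the product profile $\pi$ is executed. Let $V^{i,\pi}_h(s)$ be the expected cost of player $i$ from state $s\in S_h$ onward. Let $Q^{i,\pi}_h(s,a)$ be the same cost when she first plays $a$. A \emph{deviation} $\mu$ of player $i$ may depend on all earlier states and joint actions of the episode. We write $\mu\odot\pi^{-i}$ for the resulting profile.

\begin{definition}[Regret and CCE]
The regret of a list $\pi_1,\dots,\pi_T$ of product Markov profiles is
\[
\max_{i\in[m]}\ \sup_\mu\ \sum_{t=1}^T\bigl[V_1^{i,\pi_t}(s_1)-V_1^{i,\mu\odot\pi_t^{-i}}(s_1)\bigr].
\]
If it is at most $\eps T$, the uniform distribution on the list is an $\eps$-CCE. We write $\Reg_T$ for the regret of the profiles played in the first $T$ episodes.
\end{definition}

\noindent
The regret of a list is at most $H$ times its length, and it is subadditive when the list is split into sublists. We use the two feedback models of \cite{YAB}.

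\begin{definition}[Feedback]
Under \emph{full feedback}, after an episode with profile $\pi$, player $i$ receives the exact values $Q^{i,\pi}_h(s,a)$ for all $h,s,a$. Under \emph{partial feedback}, she sees only the visited states and her own actions and costs.
\end{definition}

\noindent
A player knows $m,H,A$, the state sets, her own label and the episode number. Her policy depends only on these, her past feedback and her private coins. As in \cite{YAB}, the guarantees concern self-play: all players follow the stated algorithm.

\subsection{Discounted Markov games}

In a discounted game, the cost at step $h$ is multiplied by $\gamma^{h-1}$, where $\gamma\in(0,1)$. The horizon may be finite or infinite. Following \cite{YAB}, the players learn in the game truncated after $H$ steps, and each policy is extended by uniform play. The omitted cost lies in $[0,\gamma^H/(1-\gamma)]$ under every profile. Hence the extension adds at most $\gamma^H/(1-\gamma)$ to the regret per episode.

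\section{Main Algorithms and Results for Episodic Markov Games}

\subsection{Episodic Markov games under full feedback}\label{sec:full}

Our algorithm has three parts: a local learner, a procedure that stores its iterates in a table, and a way to build the next table while replaying the current one.

\paragraph{The local learner.}
Let $w_d=1/(d(d+1))$ for $d\ge1$, so that $\sum_{d\ge t}w_d=1/t$. The \emph{energy} of a sequence of probability vectors $p=(p_k)_{k\in\Z_M}$ is
\[
\En(p)=\sum_{k<k'}w_{k'-k}\,\bigl\|\sqrt{p_k}-\sqrt{p_{k'}}\bigr\|_2^2 .
\]
This is a discrete Sobolev seminorm of order $1/2$, squared. A movement of a given size costs about the same energy at every time scale. For sequences of length $M$, put
\begin{equation}\label{eq:par}
L=\log_2(4M),\qquad B=L\log A+5,\qquad E=31\,mL^2\log A .
\end{equation}

\begin{algorithm}[H]
\caption{Long-Memory Hedge}\label{alg:hedge}
\begin{algorithmic}[1]
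\State \textbf{Input:} number of steps $M$, step size $\eta_0\in(0,1]$. Start a run with $\eta=\eta_0$.
\State Each run has its own clock $t=1,2,\dots$, with $g_0=0$ and $x_t$ uniform for $t\le1$.
\For{each step $t$ of the current run, up to $M$ steps in total}
\State Output $x_t$ and receive a loss vector $g_t\in[0,1]^A$.
\State Set $x_{t+1}(a)\propto \exp\bigl(-\eta(2g_t(a)-g_{t-1}(a))\bigr)\prod_{d\ge1}x_{t+1-d}(a)^{w_d}$.
\State Set $e_t=\sum_{d\ge1}w_d\KL(x_{t+1}\,\|\,x_{t+1-d})$.
\State If $e_1+\dots+e_t\ge6B$, end the run and start a new one with $\eta/2$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:hedge}
Let $x=(x_k)_{k\in\Z_M}$ be the outputs of Algorithm~\ref{alg:hedge} on arbitrary losses $(g_k)_{k\in\Z_M}$.
\begin{enumerate}
\item[(a)] $\En(x)\le31L^2\log A$.
\item[(b)] If $\eta_0^2\sum_{k=1}^{M-1}\|g_k-g_{k-1}\|_\infty^2\le1$, then $\sum_k\inner{g_k}{x_k-u}\le B/\eta_0$ for every distribution $u$.
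\end{enumerate}
The condition in (b) always holds for $\eta_0=M^{-1/2}$.
\end{lemma}

\noindent
The long memory turns movement into negative regret. A run that moves a lot earns enough to pay for the next, slower run.

\paragraph{Tables and schedules.}
A \emph{table} of length $M$ consists of distributions $x^i_{h,k}(\cdot\mid s)$ for $i\in[m]$, $h\in[H]$, $s\in S_h$ and $k\in\Z_M$. Each player stores only her own entries. For $\bk=(k_1,\dots,k_H)\in\Z_M^H$, the profile $\pi^\bk$ uses entry $k_h$ in layer $h$. A \emph{schedule} is a list $\cD$ of points of $\Z_M^H$, and a \emph{pass} plays the profiles $\pi^\bk$, $\bk\in\cD$, in order. The schedule is \emph{balanced} if all values occur equally often in each coordinate. To \emph{query} a profile means that each player obtains her own $Q$-values under it.

\begin{algorithm}[H]
\caption{Building a Table}\label{alg:build}
\begin{algorithmic}[1]
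\State \textbf{Input:} length $M$, balanced schedule $\cD$.
\For{$h=H,\dots,1$}
\State At each $s\in S_h$, each player starts a copy of Algorithm~\ref{alg:hedge} with $\eta_0=M^{-1/2}$.
\For{$k=0,\dots,M-1$}
\State Player $i$ sets $x^i_{h,k}(\cdot\mid s)$ to the current output of her copy at $s$.
\State For each $\bk\in\cD$ with $k_h=k$, query $\pi^\bk$, with uniform play before layer $h$.
\State Player $i$ gives her copy at $s$ the average of $Q_h^{i,\pi^\bk}(s,\cdot)/H$ over these $\bk$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\noindent
We use the point set of Faure \cite{Faure} as the schedule. Let $b$ be the least prime with $b\ge H$, so that $b\le2H$, and let $M=b^n$. For $t=\sum_{r<n}t_rb^r\in\Z_M$, expand over the field $\mathbb F_b$:
\[
f_t(y):=\sum_{r<n}t_ry^r=\sum_{r<n}c_{h,r}(y-h)^r,\qquad k_h(t):=\sum_{r<n}c_{h,r}\,b^{\,n-1-r}.
\]
The \emph{Faure schedule} is the list of the $M$ points $(k_1(t),\dots,k_H(t))$, in increasing order of $t$. It is balanced, because each map $t\mapsto k_h(t)$ is a bijection.

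\paragraph{Probing.}
Playing a queried profile may cause large regret. Under full feedback, the players can instead recover the answer from small perturbations of the table that they are replaying.

\begin{algorithm}[H]
\caption{Probe and Replay}\label{alg:main}
\begin{algorithmic}[1]
\State Start with the uniform table of length $1$.
\For{epochs $n=1,2,\dots$}
\State Build a table of length $b^n$ by Algorithm~\ref{alg:build} with the Faure schedule.
\For{each query $\sigma$ made while building}
\State Let $\pi$ be the next profile in repeated passes through the previous table.
\For{$r=0,\dots,mH-1$}
\State Play one episode with policies $(1-\lambda_r)\pi^i+\lambda_r\sigma^i$, where $\lambda_r=r/((mH)^2b^n)$.
\EndFor
\State Each player interpolates her feedback as a polynomial in $\lambda$ and evaluates it at $\lambda=1$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sqrt}
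Suppose that all players run Algorithm~\ref{alg:main} under full feedback. Then, for every $T\ge1$,
\[
\Reg_T\le\sqrt{mT}\,\bigl(C\,mH\log A\,\log^3(4T)\bigr)^{H/2}.
\]
In particular, the empirical distribution of play is an $\eps$-CCE whenever
\[
T\ge\bigl(mH\log(A/\eps)\bigr)^{CH}\,\eps^{-2}.
\]
\end{theorem}

\begin{proof}[Proof Outline]
If the indices $k_1,\dots,k_H$ were independent and uniform, the history would reveal nothing about the current index. Small local regrets would then give a CCE (Lemma~\ref{lem:cert}). The value of a deviation, as a function of $\bk$, has small Haar coefficients because each layer has small energy. The Faure schedule therefore averages it almost correctly (Lemma~\ref{lem:faure}). The same estimate shows that the learners received accurate continuation values. Finally, probing costs little (Lemma~\ref{lem:probe}). Appendix~\ref{app:sqrt} contains the full proof.
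\end{proof}

\noindent
Each player performs a number of arithmetic operations, including $\exp$ and $\log$, that is polynomial in $S,A,m,H,T$. The interpolation relies on the feedback being exact, but the horizon-independent exponent does not. If $T$ is known, the players can build one table of length about $T^{2/3}$ by playing the queries directly, and then replay it. By Proposition~\ref{prop:pass}, this has regret $(mH\log(AT))^{O(H)}T^{2/3}$.

\subsection{The optimal rate under full feedback}\label{sec:opt}

Regret $\Omega(1)$ is unavoidable, since a player does not know her best action in the first episode. The best possible rate is thus $1/T$. We reach it up to logarithmic factors, at the price of a factor polynomial in the size of the game.

\begin{theorem}\label{thm:log}
Under full feedback, there is a radically uncoupled algorithm, using only private randomness, such that in every game and for every $T\ge1$,
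\[
\E[\Reg_T]\le S^2A^{m/2}\,\bigl(m\log(SAT)\bigr)^{CH}.
\]
\end{theorem}

\noindent
The algorithm contains one fixed schedule per epoch. These schedules depend on $m,H,A$ and the state sets, but not on the costs or transitions. We prove that they exist; we do not construct them efficiently.

\begin{proof}[Proof Outline]
We change two parts of Algorithm~\ref{alg:main}. First, the players compute exact continuation values from $S+1$ privately randomized queries. Their losses then vary slowly, so Lemma~\ref{lem:hedge}(b) allows a nearly constant step size. Second, we choose a schedule that is accurate for the tables that can actually arise. Private rounding makes the law of the table stable under small changes of the game. It therefore suffices to handle a finite net of games, which we do with Banaszczyk's theorem. Appendix~\ref{app:log} contains the full proof.
\end{proof}

\subsection{Episodic Markov games under partial feedback}\label{sec:partial}

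Theorem~2 of \cite{YAB} assumes that every sufficiently mixed profile visits every state with probability bounded below. We need no such assumption.

\begin{theorem}\label{thm:bandit}
Fix $\eps$ and $\delta$. Under partial feedback, there is an explicit radically uncoupled algorithm such that, in every game and with probability at least $1-\delta$,
\[
\Reg_T\le\eps T\qquad\text{for all}\qquad T\ge S^3A\,\Bigl(mH\log\frac{SA}{\eps\delta}\Bigr)^{CH}\eps^{-4}.
\]
\end{theorem}

\begin{proof}[Proof Outline]
The players keep a set of states that they know how to reach. They run Algorithm~\ref{alg:build} with sampled losses, in the game where costs stop upon leaving this set. If the resulting table often visits a new state, they add that state and start again. Otherwise they replay the table forever. Appendix~\ref{app:bandit} gives the algorithm and the full proof.
\end{proof}

\section{Approximating Equilibria of Discounted Markov Games}\label{sec:disc}

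For a fixed discount factor, truncation at $H=O(\log(1/\eps))$ loses at most $\eps/2$. In \cite{YAB}, this gives $(\mathrm{poly}(m,\log A)/\eps)^{O(\log(1/\eps))}$ episodes, which is superpolynomial in $1/\eps$ even for a fixed game.

\begin{theorem}\label{thm:disc}
Fix $\gamma\in(0,1)$. There is a constant $C_\gamma$ such that, in every $\gamma$-discounted game, radically uncoupled learners reach an $\eps$-CCE after the following numbers of episodes.
\begin{enumerate}
\item[(a)] Under full feedback, by Algorithm~\ref{alg:main}: $\ (1/\eps)^{C_\gamma\log(m\log(A/\eps))}$.
\item[(b)] Under full feedback, deterministically, with a fixed non-explicit schedule: $\ (1/\eps)^{C_\gamma m\log A}$.
\item[(c)] Under partial feedback, with probability at least $1-\delta$: $\ S^3A\,(1/\eps)^{C_\gamma\log(m\log(SA/(\eps\delta)))}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:disc}.
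\end{proof}

\noindent
Part (b) is polynomial in $1/\eps$ for fixed $m$ and $A$, whatever the number of states. For part (a), fix $m,\gamma,K$ and consider an explicitly given game of size $N$. A solver can simulate the feedback by dynamic programming. It obtains an $N^{-K}$-CCE that is a uniform mixture of $N^{O(\log\log N)}$ product Markov profiles, using $N^{O(\log\log N)}$ arithmetic operations. This is consistent with the conditional lower bound of \cite{YAB}, which concerns polynomial time and polynomial support.

\section{Conclusion}

For every horizon, radically uncoupled learners with full feedback can converge to a CCE at the optimal rate $1/T$, up to logarithmic factors. The horizon affects only the constants and the power of the logarithm.

Three questions remain open here. We do not know whether the polylogarithmic regret of Theorem~\ref{thm:log} can be had with an explicit schedule and without the factor $S^2A^{m/2}$. We have not determined the optimal rate under partial feedback. For discounted games, we do not decide whether $N^{O(\log\log N)}$ can be replaced by a polynomial whose degree depends on the accuracy exponent $K$.

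\begin{thebibliography}{99}\small
\bibitem{ALM} O.~Abbadi, R.~Laraki, P.~Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.
\bibitem{Ban} W.~Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. \emph{Random Structures \& Algorithms} 12:351--360, 1998.
\bibitem{BJ} N.~Bansal, H.~Jiang. Quasi-Monte Carlo beyond Hardy--Krause. arXiv:2408.06475, 2024.
\bibitem{BW} O.~Bousquet, M.~Warmuth. Tracking a small set of experts by mixing past posteriors. \emph{JMLR} 3, 2002.
\bibitem{BT} R.~Brafman, M.~Tennenholtz. R-max: a general polynomial time algorithm for near-optimal reinforcement learning. \emph{JMLR} 3, 2002.
\bibitem{CLWZ} Y.~Cai, H.~Luo, C.-Y.~Wei, W.~Zheng. Near-optimal policy optimization for correlated equilibrium in general-sum Markov games. arXiv:2401.15240, 2024.
\bibitem{CDFGP} F.~Chen, C.~Daskalakis, G.~Farina, N.~Golowich, C.~Platanos. On the computation of sparse equilibria in normal-form games. arXiv:2612.12219, 2026.
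\bibitem{CJJ} J.~Chen, A.~V.~Jha, H.~Jiang. A simpler analysis of the Bansal--Jiang quasi Monte-Carlo algorithm via Haar wavelets. arXiv:2608.27986, 2026.
\bibitem{DGZ} C.~Daskalakis, N.~Golowich, K.~Zhang. The complexity of Markov equilibrium in stochastic games. \emph{COLT}, 2023.
\bibitem{Erez} L.~Erez, T.~Lancewicki, U.~Sherman, T.~Koren, Y.~Mansour. Regret minimization and convergence to equilibria in general-sum Markov games. \emph{ICML}, 2023.
\bibitem{Faure} H.~Faure. Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$). \emph{Acta Arithmetica} 41:337--351, 1982.
\bibitem{FGK} D.~Foster, N.~Golowich, S.~Kakade. Hardness of independent learning and sparse equilibrium computation in Markov games. \emph{ICML}, 2023.
\bibitem{HZC} D.~van der Hoeven, N.~Zhivotovskiy, N.~Cesa-Bianchi. A regret-variance trade-off in online learning. arXiv:2206.02656, 2022.
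\bibitem{JLWY} C.~Jin, Q.~Liu, Y.~Wang, T.~Yu. V-learning: a simple, efficient, decentralized algorithm for multiagent RL. arXiv:2110.14555, 2021.
\bibitem{LFO} M.~Liu, G.~Farina, A.~Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.
\bibitem{Mao} W.~Mao, H.~Qiu, C.~Wang, H.~Franke, Z.~Kalbarczyk, T.~Ba\c{s}ar. $\widetilde O(T^{-1})$ convergence to (coarse) correlated equilibria in full-information general-sum Markov games. arXiv:2403.07890, 2024.
\bibitem{NZ} N.~Nisan, D.~Zuckerman. Randomness is linear in space. \emph{JCSS} 52:43--52, 1996.
\bibitem{RS} A.~Rakhlin, K.~Sridharan. Optimization, learning, and games with predictable sequences. \emph{NeurIPS}, 2013.
\bibitem{Shapley} L.~Shapley. Stochastic games. \emph{PNAS} 39:1095--1100, 1953.
\bibitem{SP} A.~Soleymani, G.~Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976, 2026.
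\bibitem{SPF} A.~Soleymani, G.~Piliouras, G.~Farina. Faster rates for no-regret learning in general games via cautious optimism. \emph{STOC}, 2025.
\bibitem{SALS} V.~Syrgkanis, A.~Agarwal, H.~Luo, R.~Schapire. Fast convergence of regularized learning in games. \emph{NeurIPS}, 2015.
\bibitem{YAB} A.~E.~Yorulmaz, U.~Ayd{\i}n, T.~Ba\c{s}ar. Independent reinforcement learning in discounted Markov games. arXiv:2609.00504, 2026.
\end{thebibliography}

\appendix

\section{Related Work}\label{app:related}

V-learning \cite{JLWY} and SPoCMAR \cite{DGZ} output correlated policies that are executed with shared randomness. The full-feedback methods of \cite{CLWZ,Mao} do so at rate $\widetilde O(1/T)$. These guarantees concern the output policy, rather than the regret of the product policies played during learning. Erez et al.\ \cite{Erez} bound regret against Markov deviations only. We take from \cite{DGZ} the backward induction with one independent index per layer. Our exploration in Theorem~\ref{thm:bandit} adapts their policy covers and the known-state method of \cite{BT}.

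Algorithm~\ref{alg:hedge} combines optimism \cite{RS,SALS} with a geometric version of mixing past posteriors \cite{BW}. Slowing down in response to negative regret is the idea of cautious optimism \cite{SPF}, and negative regret pays for restarts in \cite{HZC}. We have not found the energy bound of Lemma~\ref{lem:hedge} in earlier work. Our tables are long but have small energy. Making them short would be hard: in three-player normal-form games, finding an inverse-polynomially accurate CCE with constantly many components is $\mathsf{PPAD}$-complete \cite{CDFGP}.

Reusing randomness against an observer who retains little information is a theme of \cite{NZ}. The schedule in Theorem~\ref{thm:sqrt} is due to Faure \cite{Faure}. The schedule in Theorem~\ref{thm:log} follows Bansal and Jiang \cite{BJ}, who construct integration points by repeated subgaussian halving. A Haar analysis of their method appears in \cite{CJJ}.

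\section{Convergence Analysis of Algorithm~\ref{alg:main}}\label{app:sqrt}

\subsection{Proof of Lemma~\ref{lem:hedge}}

Consider a run with step size $\eta$ and $r\le M$ steps, indexed by its own clock. Put $y_t=g_t-g_{t-1}$. Take logarithms in the update and pair with $x_{t+1}-u$. The normalizing constant cancels, and
\[
\eta\inner{g_t+y_t}{x_{t+1}-u}=\sum_{d\ge1}w_d\KL(u\,\|\,x_{t+1-d})-\KL(u\,\|\,x_{t+1})-e_t .
\]
Sum over $t\le r$. For $t\ge2$, the total coefficient of $\KL(u\,\|\,x_t)$ is nonpositive. The divergence from the uniform distribution is at most $\log A$, and its coefficient is $\sum_{t\le r}1/t\le L$. The sum is therefore at most $L\log A-\sum_te_t$. Summation by parts gives
\[
\sum_{t\le r}\inner{g_t}{x_t-u}=\sum_{t\le r}\inner{g_t+y_t}{x_{t+1}-u}+\sum_{t\le r}\inner{y_t}{x_t-x_{t+1}}-\inner{g_r}{x_{r+1}-u}.
\]
The last term contributes at most $1$. Since $w_1=1/2$, Pinsker's inequality gives $\|x_t-x_{t+1}\|_1\le2\sqrt{e_t}$. Hence $\eta\inner{y_t}{x_t-x_{t+1}}\le2\eta^2\|y_t\|_\infty^2+e_t/2$. We also have $\eta\le1$ and $\|y_1\|_\infty\le1$. Thus, whenever $\eta^2\sum_{t=2}^r\|y_t\|_\infty^2\le1$,
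\begin{equation}\label{eq:run}
\eta\sum_{t\le r}\inner{g_t}{x_t-u}\le B-\frac12\sum_{t\le r}e_t .
\end{equation}

\emph{Part (b).} Inequality \eqref{eq:run} applies to every run. If there is only one run, we are done. Otherwise, each run ended by the rule has regret at most $-2B/\eta$ against $u$. The final run has regret at most $B/\eta$ for its own step size, and the preceding run cancels this. The total is then nonpositive.

\emph{Part (a).} If $\eta\le1/M$, then \eqref{eq:run} applies and its left side is at least $-1$. Such a run cannot be ended by the rule, so there are at most $\lceil\log_2M\rceil+1\le L$ runs. Recall that $\|\sqrt p-\sqrt{p'}\|_2^2\le\min\{2,\KL(p\,\|\,p')\}$. The pairs of outputs within a run of $r$ steps contribute at most $e_1+\dots+e_{r-1}<6B$ to the energy. At most $d$ pairs at distance $d$ straddle a given restart. These pairs contribute at most $2\sum_{d<M}d\,w_d\le2L$. Since $L\ge2$ and $A\ge2$, we get $\En(x)\le6BL+2L^2\le31L^2\log A$. \qed

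\medskip\noindent
The squared Hellinger distance is subadditive over product distributions. So, in a table produced by Algorithm~\ref{alg:hedge}, the joint distribution of any set of players at a fixed state has energy at most $E$. We call such a table \emph{smooth}.

\subsection{From local regret to equilibrium}

The \emph{test functions} of a table are the functions of $\bk\in\Z_M^H$ given by
\[
V_h^{i,\pi^\bk}(s),\qquad Q_h^{i,\pi^\bk}(s,a),\qquad V_1^{i,\mu\odot(\pi^\bk)^{-i}}(s_1).
\]
A bar denotes the mean over $\Z_M^H$; in particular, we write $\bar V^i_h(s)$ and $\bar Q^i_h(s,a)$. For a list $\cP$ of points, put $\err_\cP(F)=\sum_{\bk\in\cP}(F(\bk)-\bar F)$. Let $\Err(\cP)$ be the supremum of $|\err_\cP(F)|$ over the test functions $V_1^{i,\pi^\bk}(s_1)$ and $V_1^{i,\mu\odot(\pi^\bk)^{-i}}(s_1)$. Let $\Reg(\cP)$ be the regret of the list $(\pi^\bk)_{\bk\in\cP}$.

Write $\omega_h=(\ba_h,s_{h+1})$. Every test function has the form
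\begin{equation}\label{eq:test}
F(\bk)=\sum_{\omega_1,\dots,\omega_H}\Phi(\omega)\prod_{h=1}^Hp_{h,k_h}(\omega_h\mid\omega_{<h}),\qquad0\le\Phi\le H .
\end{equation}
The kernel $p_{h,k}$ is a product of table entries at $s_h$, possibly a fixed rule for player $i$, and $P_h$. For a function that starts in a later layer, the earlier $\omega_h$ are constants. The factors that do not depend on $k$ do not change Hellinger distances. Hence, for a smooth table, each sequence $k\mapsto p_{h,k}(\cdot\mid\omega_{<h})$ has energy at most $E$.

\begin{lemma}\label{lem:cert}
Suppose that $\bar V^i_h(s)-\bar Q^i_h(s,a)\le H\rho$ for all $i,h,s,a$. Then every list $\cP$ satisfies
\[
\Reg(\cP)\le H^2\rho\,|\cP|+2\Err(\cP).
\]
\end{lemma}

\begin{proof}
Fix $i$ and $\mu$, and average \eqref{eq:test} for the deviation over $\bk$. Each factor depends on one coordinate only. So the mean is the cost of $\mu$ when, in each layer, the opponents draw afresh from the mixture $\frac1M\sum_kx^{-i}_{h,k}(\cdot\mid s_h)$. In this process,
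\[
\E\bigl[\ell^i_h(s_h,\ba_h)+\bar V^i_{h+1}(s_{h+1})\bigm|\omega_{<h},a^i_h\bigr]=\bar Q^i_h(s_h,a^i_h)\ge\bar V^i_h(s_h)-H\rho .
\]
Summing over $h$ shows that the mean cost of $\mu$ is at least $\bar V^i_1(s_1)-H^2\rho$. Replacing the two means by averages over $\cP$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:build}
Suppose that the table built by Algorithm~\ref{alg:build} satisfies $|\err_\cD(F)|\le H\xi|\cD|$ for every test function $F$. Then the hypothesis of Lemma~\ref{lem:cert} holds with $\rho=B/\sqrt M+2\xi$.
\end{lemma}

\begin{proof}
The vector $Q_h^{i,\pi^\bk}(s,\cdot)$ does not depend on play before layer $h$. Its inner product with $x^i_{h,k_h}(\cdot\mid s)$ is $V_h^{i,\pi^\bk}(s)$. Since $\cD$ is balanced, Lemma~\ref{lem:hedge}(b) says that $V_h^{i,\pi^\bk}(s)-Q_h^{i,\pi^\bk}(s,a)$ has average at most $HB/\sqrt M$ over $\cD$. Apply the assumption to both terms.
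\end{proof}

\subsection{Haar expansion and the Faure schedule}

Let $M=b^n$. A \emph{cell of level $j\in\{0,\dots,n\}$} is an interval of $b^{n-j}$ elements of $\Z_M$ that share their $j$ leading base-$b$ digits. Let $f=(f_k)$ be a sequence in a normed space. For $I=\Z_M$, let $\Delta_If$ be the mean of $f$. For any other cell $I$, let $\Delta_If$ be the mean of $f$ on $I$ minus its mean on the parent cell. Then $f_k=\sum_{I\ni k}\Delta_If$.

\begin{lemma}\label{lem:haar}
$\sum_{I\ne\Z_M}\|\Delta_If\|^2\le3b\sum_{k<k'}w_{k'-k}\|f_k-f_{k'}\|^2$.
\end{lemma}

\begin{proof}
By convexity, the children of a cell $J$ contribute at most $2b|J|^{-2}\sum_{k<k'\in J}\|f_k-f_{k'}\|^2$. The cells containing both $k$ and $k'$ have distinct sizes, each a power of $b$ and at least $k'-k+1$. The sum of $|J|^{-2}$ over these cells is at most $\frac43(k'-k+1)^{-2}\le\frac43w_{k'-k}$.
\end{proof}

\noindent
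A \emph{box} is a product $\bI=I_1\times\dots\times I_H$ of cells, of any levels. Define vectors indexed by boxes:
\[
\phi(\bk)=(\mathbf 1\{\bk\in\bI\})_\bI,\qquad z(\cP)=\sum_{\bk\in\cP}\bigl(\phi(\bk)-\bar\phi\bigr).
\]
Note that $\|\phi(\bk)\|_2^2=(n+1)^H\le L^H$. Put
\[
\Lambda=\Lambda(M)=13\,bLE\le806\,mH\log A\,\log_2^3(4M).
\]

\begin{lemma}\label{lem:faure}
Let $\cP$ consist of the Faure points with $jb^r\le t<(j+1)b^r$, for some integer $j$ and some $r\le n$. Every test function $F$ of a smooth table satisfies
\[
|\err_\cP(F)|\le H\Lambda^{H/2}\,b^{r/2}.
\]
\end{lemma}

\begin{proof}
Expanding each factor of \eqref{eq:test} gives $F(\bk)=\inner{c}{\phi(\bk)}$, where
\[
c(\bI)=\sum_\omega\Phi(\omega)\prod_h\Delta_{I_h}p_h(\omega_h\mid\omega_{<h}).
\]
Hence $\err_\cP(F)=\inner{c}{z(\cP)}$. We bound the two Euclidean norms.

We have $\|p-p'\|_1\le2\|\sqrt p-\sqrt{p'}\|_2$. Lemma~\ref{lem:haar} therefore gives, for every $\omega_{<h}$,
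\[
\sum_I\|\Delta_Ip_h(\cdot\mid\omega_{<h})\|_1^2\le1+12bE\le13bE .
\]
Put $c_{H+1}(\omega)=\Phi(\omega)$, and define arrays recursively by
\[
c_h(\omega_{<h};I_h,\dots,I_H)=\sum_{\omega_h}\Delta_{I_h}p_h(\omega_h\mid\omega_{<h})\;c_{h+1}(\omega_{\le h};I_{h+1},\dots,I_H).
\]
Then $c_1=c$. By the triangle inequality,
\[
\|c_h(\omega_{<h};I_h,\cdot)\|_2\le\|\Delta_{I_h}p_h(\cdot\mid\omega_{<h})\|_1\,\max_{\omega_h}\|c_{h+1}(\omega_{\le h};\cdot)\|_2 .
\]
Square, sum over $I_h$, and use backward induction on $h$. This yields $\|c\|_2\le H(13bE)^{H/2}$.

Next fix levels $j_1,\dots,j_H$ with sum $J$. The level-$j_h$ cell of $k_h(t)$ corresponds to the residue of $f_t$ modulo $(y-h)^{j_h}$. The points $1,\dots,H$ are distinct in $\mathbb F_b$. By the Chinese remainder theorem, the box containing the $t$-th point corresponds to the residue of $f_t$ modulo $\prod_h(y-h)^{j_h}$, which has degree $J$.

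Within $\cP$, the polynomial $f_t$ ranges over a coset of the polynomials of degree less than $r$. If $J\le r$, all boxes of these levels contain equally many points, and the corresponding coordinates of $z(\cP)$ vanish. If $J>r$, each box contains at most one point, and the squares of these coordinates sum to at most $b^r$. There are at most $L^H$ choices of levels, so $\|z(\cP)\|_2^2\le L^Hb^r$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:pass}
For the table built by Algorithm~\ref{alg:build} with the Faure schedule, every initial segment $\cP$ of the schedule has $\Reg(\cP)\le6H^2\Lambda^{H/2}\sqrt M$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:faure} holds for every smooth table, so it applies even though the table was built using the schedule. With $r=n$, Lemma~\ref{lem:build} gives $\rho\le3\Lambda^{H/2}/\sqrt M$, since $B\le\Lambda\le\Lambda^{H/2}$. A proper initial segment splits into at most $b-1$ aligned blocks of each size $b^r$ with $r<n$. Hence $\Err(\cP)\le(\sqrt b+1)H\Lambda^{H/2}\sqrt M$ for every initial segment. Apply Lemma~\ref{lem:cert} and use $2(\sqrt b+1)\le3H$.
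\end{proof}

\subsection{Proof of Theorem~\ref{thm:sqrt}}

We state the analysis of probing in a form that also covers Theorem~\ref{thm:log}.

\begin{lemma}\label{lem:probe}
The interpolation in Algorithm~\ref{alg:main} answers each query exactly. Suppose that the table of length $b^r$ is built with $qb^r$ queries and has a schedule of length $b^r$. Suppose also that each initial segment of this schedule has expected regret at most $R_r\ge0$. If episode $T$ lies in epoch $n$, then
\[
\E[\Reg_T]\le mHq\sum_{r<n}(bR_r+2H).
\]
\end{lemma}

\begin{proof}
A $Q$-value is a sum over trajectories, and each term has at most $mH-1$ policy factors. It is therefore a polynomial of degree less than $mH$ in $\lambda$, so $mH$ points determine it.

In epoch $n$ we have $\lambda_r\le b^{-n}/(mH)$. The probability that some action of an episode is drawn from $\sigma$ is at most $b^{-n}$, with or without a deviator. Replacing the played profile by $\pi$ thus changes the regret of one episode by at most $2Hb^{-n}$. The epoch has $mHqb^n$ episodes, so the total change is at most $2mH^2q$. After this replacement, any initial part of the epoch splits into at most $mH\cdot qb$ initial segments of the previous schedule. Sum over the epochs.
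\end{proof}

\noindent
For Algorithm~\ref{alg:main}, take $q=H$ and $R_r=6H^2\Lambda(b^r)^{H/2}b^{r/2}$. If episode $T$ lies in epoch $n\ge2$, then $T\ge mH^2b^{n-1}$. Lemma~\ref{lem:probe} gives
\[
\Reg_T\le CmH^5\Lambda(T)^{H/2}\,b^{(n-1)/2}\le CH^4\Lambda(T)^{H/2}\sqrt{mT}.
\]
In the first epoch $T\le mH^2b$, and the same bound follows from $\Reg_T\le HT$. Since $H^4\le C^{H/2}$, this is the first claim.

For the second claim, we use the following estimate. For every constant $c$ there is a constant $c'$ such that, if $Y\ge mH\log(A/\eps)$, then
\begin{equation}\label{eq:solve}
T\ge Y^{c'H}\eps^{-2}\quad\Longrightarrow\quad Y^c\,\Lambda(T)^H\le\eps^2T .
\end{equation}
Indeed, at the threshold we have $\log_2(4T)\le Cc'Y^2$, so $\Lambda(T)\le Cc'^3Y^7$. As $Y\ge2$, this proves \eqref{eq:solve} at the threshold when $c'$ is large. Beyond the threshold, $\Lambda(T)^H/T$ decreases. \qed

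\section{Proof of Theorem~\ref{thm:log}}\label{app:log}

We run Algorithm~\ref{alg:main} with $b=2$, a different building procedure and a different schedule. Throughout, $M=2^n$, and $L,B,E$ are as in \eqref{eq:par}.

\subsection{Building a table from exact continuation values}

The players again work backward through the layers. Once the layers after $h$ are complete, $\bar V^i_{h+1}$ is defined. Put
\[
G^i_{h,k}(s,a)=\E_{\ba_{-i}\sim x^{-i}_{h,k}(\cdot\mid s)}\Bigl[\ell^i_h(s,a,\ba_{-i})+\sum_{s'}P_h(s'\mid s,a,\ba_{-i})\,\bar V^i_{h+1}(s')\Bigr].
\]
Then $\bar Q^i_h$ is the mean of $G^i_{h,k}$ over $k$, and $\bar V^i_h(s)$ is the mean of $\inner{G^i_{h,k}(s,\cdot)}{x^i_{h,k}(\cdot\mid s)}$. A player who learns the vectors $G^i_{h,k}$ can therefore compute $\bar V^i_h$.

\begin{lemma}\label{lem:exact}
Suppose that each player knows her vector $\bar V^i_{h+1}$. With $S+1$ queries and private randomness, each player almost surely obtains $G^i_{h,k}$.
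\end{lemma}

\begin{proof}
Each player privately draws $S+1$ Markov policies, independently and uniformly from her polytope of policies. This defines profiles $\sigma_0,\dots,\sigma_S$. Query $r$ uses $x_{h,k}$ in layer $h$ and $\sigma_r$ elsewhere. From its answer, player $i$ computes $v_r=V^{i,\sigma_r}_{h+1}$. She also receives the expression defining $G^i_{h,k}$, with $v_r$ in place of $\bar V^i_{h+1}$.

Let $\mathcal V$ be the affine hull of the vectors $V^{i,\pi}_{h+1}$ over all product Markov profiles $\pi$. Its dimension is at most $S$, and it contains $\bar V^i_{h+1}$. Suppose that $v_0,\dots,v_r$ do not affinely span $\mathcal V$. Some affine functional then vanishes on them but not on $\mathcal V$. Its composition with $\pi\mapsto V^{i,\pi}_{h+1}$ is a nonzero polynomial, which is almost surely nonzero at $\sigma_{r+1}$. Hence $v_0,\dots,v_S$ almost surely span $\mathcal V$.

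Player $i$ solves $\bar V^i_{h+1}=\sum_r\alpha_rv_r$ with $\sum_r\alpha_r=1$. The same combination of the answers equals $G^i_{h,k}$.
\end{proof}

\noindent
At each state, player $i$ runs Algorithm~\ref{alg:hedge} with $\eta_0=(5E)^{-1/2}$. Her loss $g_k$ is $G^i_{h,k}(s,\cdot)/H$, with each coordinate $y$ replaced by $\lfloor My+U\rfloor/M$. Here $U$ is a fresh private uniform variable in $[0,1)$. The construction uses $H(S+1)M$ queries. It can produce only finitely many tables, and the law of the table depends on the game but not on the schedule.

The table is smooth by Lemma~\ref{lem:hedge}(a). Moreover, at each state,
\[
\|g_k-g_{k-1}\|_\infty\le\Bigl\|\sqrt{x^{-i}_{h,k}}-\sqrt{x^{-i}_{h,k-1}}\Bigr\|_2+\frac2M .
\]
Since $w_1=1/2$, it follows that $\sum_k\|g_k-g_{k-1}\|_\infty^2\le4E+8\le5E$. Thus Lemma~\ref{lem:hedge}(b) applies. Rounding changes the local regret by at most $2$, so the hypothesis of Lemma~\ref{lem:cert} holds with
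\begin{equation}\label{eq:rho}
\rho=\bigl(B\sqrt{5E}+2\bigr)/M .
\end{equation}

\subsection{Reducing all deviations to finitely many directions}

For a scalar sequence $f$, write $\Delta f=(\Delta_If)_I$. Put $\Gamma=12\sqrt L\,(1+E)$.

\begin{lemma}\label{lem:l1l2}
If a sequence $p$ of probability vectors has energy at most $E$, then $\sum_a\|\Delta p(a)\|_2\le\Gamma$.
\end{lemma}

\begin{proof}
For a scalar sequence $f\ge0$, put $\|f\|_*^2=(\bar f)^2+\sum_{k<k'}w_{k'-k}(f_k-f_{k'})^2$. Lemma~\ref{lem:haar} gives $\|\Delta f\|_2\le\sqrt6\,\|f\|_*$. Each $k$ lies in at most $L$ cells, so $\|f\|_\infty\le\sqrt{6L}\,\|f\|_*$. Also $\|f^2\|_*\le2\|f\|_\infty\|f\|_*$. Hence $\|\Delta(f^2)\|_2\le12\sqrt L\,\|f\|_*^2$. Apply this to $f=\sqrt{p(a)}$, and use $\sum_a\|\sqrt{p(a)}\|_*^2\le1+E$.
\end{proof}

\noindent
Let $J$ be either $[m]$ or $[m]\setminus\{i\}$ for some $i$. Let $x^J_h(\ba^J\mid s)$ denote the sequence $k\mapsto\prod_{j\in J}x^j_{h,k}(a^j\mid s)$. For a table $x$, let $\Psi(x)$ be the set of Euclidean normalizations of the nonzero vectors
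\[
\bigotimes_{h=1}^H\Delta x^J_h(\ba^J_h\mid s_h),
\]
over all choices of $J$, states and actions. Its size is at most $N_1=(m+1)(SA^m)^H$. Put $Z_x(z)=\max_{\psi\in\Psi(x)}|\inner{\psi}{z}|$.

Consider \eqref{eq:test} for a deviation $\mu$ of player $i$, and take $J=[m]\setminus\{i\}$. The product of the table entries along a trajectory is the inner product of $\phi(\bk)$ with the tensor above. Therefore
\[
|\err_\cP(F)|\le H\,Z_x(z(\cP))\sum_\omega\prod_{h=1}^H\mu(a^i_h\mid\omega_{<h})\,P_h(s_{h+1}\mid s_h,\ba_h)\,\bigl\|\Delta x^J_h(\ba^J_h\mid s_h)\bigr\|_2 .
\]
Sum out the layers from last to first. By Lemma~\ref{lem:l1l2}, each layer contributes a factor of at most $\Gamma$. The value without a deviation is handled in the same way with $J=[m]$. Lemma~\ref{lem:cert} and \eqref{eq:rho} now give, whenever $|\cP|\le M$,
\begin{equation}\label{eq:regZ}
\Reg(\cP)\le H^2\bigl(B\sqrt{5E}+2\bigr)+2H\Gamma^H\,Z_x(z(\cP)).
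\end{equation}

\subsection{One schedule for all games}

A game is specified by at most $(m+S)SA^m$ numbers in $[0,1]$. Let $\beta=1/(2mSAHM^3)$. Partition the parameter space into cubes of side $\beta/S$, and choose one game from each cube that contains a game. Call the resulting set $\cN$.

For two games in the same cube, the costs differ by at most $\beta$, and the transition laws differ by at most $\beta$ in $\ell_1$. Build both tables with the same rounding variables. As long as the tables agree, the two values of $G^i_{h,k}(s,a)/H$ differ by at most $2H\beta$. They are then rounded differently with probability at most $2HM\beta$. There are $mSAM$ roundings, so the two tables coincide with probability at least $1-1/M$.

Define a seminorm by
\[
\|z\|_\cN=\max_{G\in\cN}\ \E_{x\sim G}\,Z_x(z),
\]
where $x\sim G$ is the random table built in the game $G$. Combine \eqref{eq:regZ} with the coupling, and use $\Reg(\cP)\le HM$ when the coupling fails. In every game, and for every fixed list with $|\cP|\le M$,
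\begin{equation}\label{eq:regN}
\E\,\Reg(\cP)\le H^2\bigl(B\sqrt{5E}+2\bigr)+H+2H\Gamma^H\,\|z(\cP)\|_\cN .
\end{equation}

We use the following theorem of Banaszczyk \cite{Ban}. \emph{Let $K\subset\mathbb R^d$ be a convex body of standard Gaussian measure at least $1/2$. For any vectors $v_1,\dots,v_r$ of Euclidean norm at most $1/5$, there are signs such that $\sum_j\pm v_j\in K$.}

\begin{lemma}\label{lem:schedule}
Let $\theta=2\sqrt{\log(3N_1|\cN|)}$. There is a schedule of length $M$ whose initial segments all satisfy $\|z(\cP)\|_\cN\le10L^{H/2+1}\theta$.
\end{lemma}

\begin{proof}
For a standard Gaussian vector $g$, Jensen's inequality gives
\[
\E\exp\bigl(\|g\|_\cN^2/4\bigr)\le\sum_{G\in\cN}\E_{x\sim G}\sum_{\psi\in\Psi(x)}\E\exp\bigl(\inner{\psi}{g}^2/4\bigr)\le\sqrt2\,N_1|\cN| .
\]
By Markov's inequality, the set $\{z:\|z\|_\cN\le\theta\}$ has Gaussian measure greater than $1/2$. Let $K$ be its intersection with a large Euclidean ball.

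Given a list $\cP$ of even length, group its points into pairs $\bk,\bk'$. Apply Banaszczyk's theorem to the vectors $(\phi(\bk)-\phi(\bk'))/(10L^{H/2})$. The signs split $\cP$ into equal halves $\cP_+$ and $\cP_-$ with
\[
\|z(\cP_+)-z(\cP_-)\|_\cN\le10L^{H/2}\theta,\qquad\text{so}\qquad\|z(\cP_\pm)\|_\cN\le\tfrac12\|z(\cP)\|_\cN+5L^{H/2}\theta .
\]
Start from the whole of $\Z_M^H$, for which $z=0$, and split recursively. By induction, every node of the resulting binary tree has seminorm at most $10L^{H/2}\theta$. Take the first $M$ leaves as the schedule. Each initial segment is a disjoint union of at most $L$ nodes.
\end{proof}

\noindent
Since $H\le S$, we have $\theta\le CS\sqrt{mA^m\log(mSAM)}$. By \eqref{eq:regN} and Lemma~\ref{lem:schedule}, each initial segment has expected regret at most
\[
R_n=SA^{m/2}\bigl(m\log(SAM)\bigr)^{CH}.
\]
Now apply Lemma~\ref{lem:probe} with $b=2$ and $q=H(S+1)$. The tables replayed up to episode $T$ have length at most $T$, and there are at most $1+\log_2T$ of them. This proves Theorem~\ref{thm:log}. \qed

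\section{Proof of Theorem~\ref{thm:bandit}}\label{app:bandit}

Put $\kappa=\eps/(16HS)$ and $\iota=\log(6mAS^2/\delta)$. Let $b$ be as in Section~\ref{sec:full}, and let $M$ be the least power of $b$ such that
\begin{equation}\label{eq:M}
H^2\bigl(4\Lambda(M)^{H/2}+\sqrt{2\iota}\bigr)\le\eps\sqrt M/4 .
\end{equation}
Then $M\ge4\iota$. Also, \eqref{eq:solve} gives $M\le(mH\log(SA/(\eps\delta)))^{CH}\eps^{-2}$. We use the Faure schedule of length $M$.

\subsection{The algorithm}

The players maintain a set $\cK$ of \emph{known} states, initially empty. Each known state has a \emph{route}, which is a list of $M$ profiles; each player stores her own part. Let $G_\cK$ be the game in which an unknown state has zero cost and leads to zero-cost absorbing states. Each round has two stages.

\paragraph{Building.}
Run Algorithm~\ref{alg:build} for $G_\cK$, with uniform entries outside $\cK$. The query $\pi^\bk$ for layer $h$ is answered by sampling. For each $s\in\cK\cap S_h$, $i\in[m]$ and $a\in[A]$ in turn, repeat the following episode until it visits $s$.
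\begin{itemize}
\item Before layer $h$, follow the next profile of the route of $s$. The route is traversed cyclically throughout the round.
\item From layer $h$ on, follow $\pi^\bk$, except that player $i$ plays $a$ in layer $h$.
\end{itemize}
In the episode that visits $s$, player $i$ records her total cost from layer $h$ until the first unknown state. She uses it in place of $Q_h^{i,\pi^\bk}(s,a)$.

\paragraph{Testing.}
Play $\lceil1/\kappa\rceil$ passes through the new table. Suppose that some unknown state is visited in at least a fraction $2\kappa$ of these episodes. Then add the first such state to $\cK$, store one pass as its route, and begin a new round. Otherwise, repeat passes through this table forever.

\medskip\noindent
All changes of stage are determined by the visited states, which are part of every player's feedback. Each episode uses a product Markov profile. There are at most $S+1\le2S$ rounds.

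\subsection{Analysis}

Call a route of $s$ \emph{good} if its profiles visit $s$ with average probability at least $\kappa$. Condition on the history before a round, and suppose that all stored routes are good. We list three kinds of events, each of which fails with probability at most $e^{-\iota}$.

\begin{enumerate}
\item \emph{Sampling time, for each known $s$.} The round needs $mAM$ visits to $s$. In $\lceil2mA/\kappa\rceil$ traversals of the route, the visits are independent and their expected number is at least $2mAM$. By Chernoff's bound, these traversals suffice except with probability $e^{-mAM/4}\le e^{-\iota}$.

\item \emph{Estimation, for each $i$, known $s$ and $a$.} Given the history before a query, the sampled loss vector lies in $[0,1]^A$ and has the correct mean for $G_\cK$. By the Azuma--Hoeffding inequality, the true local regret against $a$ exceeds the sampled one by at most $\sqrt{2M\iota}$.

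\item \emph{Testing, for each unknown $s$.} Let $p_s$ be the average probability of visiting $s$ in a pass. The test has at least $M/\kappa$ independent episodes. By Chernoff's bound, the observed fraction is below $2\kappa$ if $p_s<\kappa$, and at least $2\kappa$ if $p_s>4\kappa$, except with probability $e^{-M/3}\le e^{-\iota}$.
\end{enumerate}

\noindent
There are at most $3mSA$ events per round, and the third kind keeps all routes good. Hence, with probability at least $1-\delta$, no event fails in any round. We work on this event. The number of episodes before the final replay is at most $T_0=8S^2mAM/\kappa$.

The final table is smooth, because Lemma~\ref{lem:hedge}(a) holds for arbitrary losses. Repeat the proof of Lemma~\ref{lem:build} in $G_\cK$, using Lemma~\ref{lem:faure} and the estimation events. It gives $\rho\le(3\Lambda^{H/2}+\sqrt{2\iota})/\sqrt M$. By Lemma~\ref{lem:cert} and \eqref{eq:M}, one pass has regret at most $\eps M/4$ in $G_\cK$.

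Costs are nonnegative, so every deviation costs at least as much in the true game as in $G_\cK$. The cost without a deviation increases by at most $H$ times the probability of visiting an unknown state. Every unknown state has $p_s\le4\kappa$, so this increase is at most $4\kappa SH=\eps/4$ on average over a pass. One pass therefore has regret at most $\eps M/2$ in the true game, and
\[
\Reg_T\le H(T_0+M)+\eps T/2 .
\]
This is at most $\eps T$ once $T\ge CS^3mAH^2M/\eps^2$, which proves the theorem. \qed

\section{Proofs for Discounted Markov Games}\label{app:disc}

Part (b) of Theorem~\ref{thm:disc} needs a finite-horizon bound without the factor $(\log T)^{O(H)}$.

\begin{proposition}\label{prop:poly}
Under full feedback, there is a deterministic radically uncoupled algorithm with $\Reg_T\le\eps T$ for all $T\ge A^{2mH}(H\log A/\eps)^C$. Its schedule depends only on $m,H,A,\eps$.
\end{proposition}

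\begin{proof}
Let $M$ be the least integer with $H^2B/\sqrt M\le\eps/4$. Put
\[
\xi=\frac{\eps}{12H^2},\qquad\xi'=\xi A^{-mH},\qquad R=\bigl\lceil MH/\xi'^2\bigr\rceil .
\]
Draw independent uniform points $\mathbf u_1,\dots,\mathbf u_R\in\Z_M^H$. Let $\cD$ list the points $\mathbf u_r+t(1,\dots,1)$ modulo $M$, for $r\in[R]$ and $t\in\Z_M$. This schedule is balanced.

Fix a product of $H$ arbitrary subsets of $\Z_M$. For each $r$, the fraction of the corresponding $M$ points in this product has mean equal to its density, and these fractions are independent. By Hoeffding's inequality, the fraction of $\cD$ in the product is within $\xi'$ of the density, except with probability $2e^{-2MH}$. There are at most $2^{MH}$ products, so some $\cD$ works for all of them. Fix such a schedule.

By multilinearity, $|\err_\cD(\prod_hf_h(k_h))|\le\xi'|\cD|$ for all functions $f_h:\Z_M\to[0,1]$. By \eqref{eq:test}, every test function is a combination of such products, with coefficients $\Phi(\omega)\prod_hP_h(s_{h+1}\mid s_h,\ba_h)$. These coefficients are nonnegative and sum to at most $HA^{mH}$. Hence $|\err_\cD(F)|\le H\xi|\cD|$.

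The players run Algorithm~\ref{alg:build}, playing its $H|\cD|$ queries directly, and then repeat passes through the table. By Lemmas~\ref{lem:cert} and~\ref{lem:build}, each pass has regret at most $(\eps/4+3H^2\xi)|\cD|=\eps|\cD|/2$. Thus
\[
\Reg_T\le H(H+1)|\cD|+\eps T/2 .
\]
The claim follows from $|\cD|=RM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Truncate the game at
\[
H=\max\left\{2,\ \left\lceil\frac{\log\bigl(2/((1-\gamma)\eps)\bigr)}{\log(1/\gamma)}\right\rceil\right\}\le C_\gamma\log(1/\eps),
\]
padding with zero-cost layers if the game is shorter. The truncated game has costs in $[0,1]$ and at most $SH$ states. Extending its policies adds at most $\eps/2$ to the regret per episode. Apply Theorem~\ref{thm:sqrt}, Proposition~\ref{prop:poly} and Theorem~\ref{thm:bandit} to it, each with accuracy $\eps/2$. For every $Y\ge2$ we have $Y^{CH}\le(1/\eps)^{CC_\gamma\log Y}$. After enlarging $C_\gamma$, this gives (a), (b) and (c), respectively.
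\end{proof}

\end{document}
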